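\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\title[The Density Theorem for BDC Frames]{A Short Proof of the Density Theorem for Block Diagonal Carleson Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krishtal and Miller proved that a block diagonal Carleson frame with positive spectrum, sampled along a sequence of natural density $L$, remains a frame exactly when $0<L<\infty$. We give a short proof of their theorem, including the case of a zero eigenvalue. A norm bound for a single Jordan block extends an energy estimate of Wu to these nonnormal generators. An integration by parts and Blaschke's condition then finish the argument. Neither interpolation theory nor the classification of such frames is needed.
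\end{abstract}

\maketitle

\section{Introduction}

A \textit{dynamical frame} is a frame made of the iterates of a bounded operator. Such frames describe the stable recovery of an evolving state from repeated measurements (see the survey \cite{ACKM26}). The basic examples are the \textit{Carleson frames} $\{D^kg\}_{k=0}^\infty$, where $D$ is diagonal, which were characterized in \cite{ACMT17}. They are very redundant. If the spectrum is positive, one may keep only every $N$th vector \cite{CHPS24}, or any one vector from each successive group of $N$ \cite{KM25}, and still have a frame.

Krishtal and Miller \cite{KM} carried this theory over to nonnormal generators. Let $M_n$ be the $n\times n$ matrix with ones on the subdiagonal and zeros elsewhere, and put
\[
J_n(z)=zI+(1-|z|^2)M_n,\qquad |z|<1.
\]
A frame $\{J^kg\}_{k=0}^\infty$ for $\ell^2=\bigoplus_{i=0}^\infty\CC^{n_i}$ with $J=\bigoplus_{i=0}^\infty J_{n_i}(z_i)$ is called a \textit{block diagonal Carleson frame}, or BDC frame. Our purpose is to give a short proof of their main result.

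\begin{theorem}[{\cite[Theorems 1.3 and 4.1]{KM}}]\label{T:main}
Let $\{J^kg\}_{k=0}^\infty$ be a BDC frame with all $z_i\in[0,1)$. Let $\Lambda=\{\lambda_k\}_{k=0}^\infty\subset[0,\infty)$ be strictly increasing, set $N_\Lambda(t)=|\{k\mid\lambda_k\le t\}|$, and suppose that the limit
\[
L=\lim_{t\to\infty}\frac{N_\Lambda(t)}{t}\in[0,\infty]
\]
exists.
\begin{enumerate}
\item[(i)] If every $z_i$ is positive, then $\{J^{\lambda_k}g\}_{k=0}^\infty$ is a frame if and only if $0<L<\infty$.
\item[(ii)] If $z_0=0$, then $\{J^{\lambda_k}g\}_{k=0}^\infty$ is a frame if and only if $0<L<\infty$ and $\lambda_j=j$ for $0\le j\le n_0-1$.
\end{enumerate}
\end{theorem}

\noindent Noninteger powers of $J$ are recalled in Section \ref{S:notation}.

Two proofs appear in \cite{KM}. Both depend on the classification of BDC frames, which comes from the Nikolskii--Vasyunin interpolation theorem and a description of the commutant of $J$. Both also use a derivative version of Karamata's theorem, a Schur test based on the Carleson condition, and a M\"untz theorem in $C^m$. The first proof then restores finitely many blocks by induction. The second compares $\Lambda$ with an arithmetic progression, which requires uniformly bounded Jordan bases for a power of $J$.

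To our knowledge, these are the only earlier proofs that allow nontrivial Jordan blocks. More is known for normal generators. Christensen, Hasannasab and Stoeva \cite{CHS26} shortened the proof of the result of \cite{KM25} quoted above. Oussa \cite[Theorem 3.1]{Oussa} characterized the sampling sets with bounded local counts for positive diagonal generators. The closest work is due to Wu. In \cite{Wu1} he proved a natural density theorem for all positive self-adjoint generators, and showed that $N_\Lambda(t)\asymp t$ cannot replace the existence of the density. For normal generators satisfying a sector condition and finitely many orbits, he also showed there that the sampled frame operator differs from $L$ times the original one by a compact operator. None of these results contains Theorem \ref{T:main}, since $J$ is not similar to a normal operator once some $n_i\ge2$.

We work with the scalar functions $\psi_b(t)=\ang{J^tg,b}$. The proof rests on the identity and the inequality
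\[
\sum_{k}|\psi_b(\lambda_k)|^2=-\int_0^\infty N_\Lambda(t)\,\frac{d}{dt}|\psi_b(t)|^2\,dt,
\qquad
\int_0^\infty(1+t)^2|\psi_b'(t)|^2\,dt\le C\|b\|^2 .
\]
Together they show that changing $N_\Lambda$ by $o(t)$ has no effect on the sum in the limit along weakly null sequences of vectors $b$. The lower frame bound then follows from completeness.

For positive self-adjoint generators, the inequality (with weight $t^2$) and the identity are in \cite[Lemma 2.2 and Proposition 2.3]{Wu2}, where the spectral theorem is used. Our contribution is to replace the spectral theorem by a norm bound for one Jordan block, and to obtain all of Theorem \ref{T:main} from that bound and the given frame inequality. The plan of combining a compact error with completeness is that of the second proof in \cite{KM}. Deducing completeness from Blaschke's condition is the classical route to the M\"untz theorem \cite[Theorem 15.26]{Rudin}, and testing on eigenvectors for necessity follows \cite{GP26,KM}.

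Section \ref{S:prelims} contains the estimates, and Section \ref{S:proof} proves Theorem \ref{T:main}. Section \ref{S:beyond}, which the proof does not need, shows that the inequality above persists for a class of generators with no orthogonal decomposition at all.

\subsection{Notation and Conventions}\label{S:notation}
Indices run over $\N_0=\{0,1,2,\dots\}$, and inner products are linear in the first variable. We write $J_i=J_{n_i}(z_i)$ and let $V_i\cong\CC^{n_i}$ be the summand on which it acts. The first basis vector of $V_i$ is $\delta_{i,0}$, and the component of $b\in\ell^2$ in $V_i$ is $b_i$.

As in \cite{KM}, for $0<z<1$ and $w\in\CC$ we set
\begin{equation}\label{E:powers}
J_n(z)^w=z^w\sum_{j=0}^{n-1}\binom wj\Big(\frac{1-z^2}{z}\Big)^jM_n^j ,
\end{equation}
and $J^w=\bigoplus_iJ_i^w$. Vandermonde's identity gives $J_n(z)^{v+w}=J_n(z)^vJ_n(z)^w$. For $z=0$ and $\lambda\ge0$, the power $J_n(0)^\lambda$ is defined only if $\lambda\in\N_0$ or $\lambda>n-1$, and it is zero when $\lambda>n-1$. In Theorem \ref{T:main}(ii) it is understood that all $J^{\lambda_k}$ are defined.

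We put
\[
\psi_b(w)=\ang{J^wg,b},\qquad Q_\Lambda(b)=\sum_{k}|\psi_b(\lambda_k)|^2 .
\]
The hypothesis that $\{J^kg\}_{k\in\N_0}$ is a frame then reads
\begin{equation}\label{E:frame}
A\|b\|^2\le Q_{\N_0}(b)\le B\|b\|^2,\qquad b\in\ell^2,
\end{equation}
with $0<A\le B<\infty$. The norm of $L^2(0,\infty)$ is $\|\cdot\|_2$. The letter $C$ stands for a constant that depends only on the given frame and on $\Lambda$, and may change at each occurrence.

\section{Preliminaries}\label{S:prelims}

Throughout this section, $\{J^kg\}_{k\in\N_0}$ is a BDC frame with $z_i=e^{-a_i}$ and $0<a_i<\infty$.

\subsection{Powers of Jordan Blocks}
The first row of \eqref{E:powers} shows that
\begin{equation}\label{E:eigen}
\psi_{\delta_{i,0}}(t)=\gamma_ie^{-a_it},\qquad\text{where }\gamma_i=\ang{g,\delta_{i,0}} .
\end{equation}
The next lemma is all the structure theory we need. Its last assertion is a standing assumption in \cite{KM}, which turns out to be automatic.

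\begin{lemma}\label{L:structure}
We have $|\gamma_i|^2\ge A(1-e^{-2a_i})$ and $a_i\to0$. Moreover, $n_*=\sup_in_i$ is finite.
\end{lemma}

\begin{proof}
The inequality is \eqref{E:frame} with $b=\delta_{i,0}$. Since $\gamma_i\to0$, it forces $a_i\to0$.

Next, $A\|(J^m)^*b\|^2\le Q_{\N_0}((J^m)^*b)\le Q_{\N_0}(b)\le B\|b\|^2$, so $\|J^m\|\le\sqrt{B/A}$ for all $m\in\N_0$. The Neumann series gives $(r-1)\|(rI-J_i)^{-1}\|\le\sqrt{B/A}$ for $r>1$. The lower left entry of $(rI-J_i)^{-1}$ is $(1-z_i^2)^{n_i-1}/(r-z_i)^{n_i}$. Taking $r=1+(1-z_i)/2$, we obtain
\[
\Big(\frac{2(1+z_i)}{3}\Big)^{n_i-1}\le3\sqrt{B/A}.
\]
The base tends to $4/3$, so the $n_i$ are bounded.
\end{proof}

\begin{lemma}\label{L:block}
For all $i\in\N_0$, $w\in\CC$ and $s\ge-1$,
\begin{align}
\|J_i^w\|&\le C(1+a_i|w|)^{n_*}e^{-a_i\Re w},\label{E:block}\\
\Big\|\frac{d}{ds}J_i^s\Big\|&\le Ca_ie^{-a_i(1+s)/2}.\label{E:block_derivative}
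\end{align}
\end{lemma}

\begin{proof}
The $a_i$ are bounded, so $(1-z_i^2)/z_i=2\sinh a_i\le Ca_i$. Also $|\binom wj|\le(1+|w|)^j$. The $j$th term of the sum in \eqref{E:powers} therefore has norm at most $C(1+a_i|w|)^{n_*}$, which proves \eqref{E:block}. Cauchy's estimate on the circle $|w-s|=1/a_i$ now bounds the derivative by
\[
Ca_i(2+a_i|s|)^{n_*}e^{-a_is}\le Ca_i(1+u)^{n_*}e^{-u}\le Ca_ie^{-u/2},
\]
where $u=a_i(1+s)\ge0$.
\end{proof}

By \eqref{E:block}, $\|J^w\|$ is locally bounded in $w$, and the series $\psi_b(w)=\sum_i\ang{J_i^wg_i,b_i}$ converges locally uniformly. Thus $\psi_b$ is entire and may be differentiated term by term.

\subsection{An Energy Estimate}
The following is the block diagonal analogue of \cite[Lemma 2.2]{Wu2}. The point is that a translate of $\psi_b'$ is again of the form $\psi_{c}$. The frame inequality therefore controls the interaction between different blocks for us.

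\begin{proposition}\label{P:energy}
For every $b\in\ell^2$,
\begin{equation}\label{E:energy}
\|\psi_b\|_2\le C\|b\|\qquad\text{and}\qquad\|(1+t)\psi_b'\|_2\le C\|b\| .
\end{equation}
\end{proposition}

\begin{proof}
Since $\psi_b(k+s)=\psi_{(J^s)^*b}(k)$, the upper bound in \eqref{E:frame} gives
\begin{equation}\label{E:average}
\|\psi_b\|_2^2=\int_0^1Q_{\N_0}\big((J^s)^*b\big)\,ds\le C\|b\|^2 .
\end{equation}
For $s\ge-1$, let $D_s=\bigoplus_i\frac{d}{ds}J_i^s$. Differentiating $J_i^{s+t}=J_i^sJ_i^t$ in $s$ shows that $\psi_b'(s+t)=\psi_{D_s^*b}(t)$. Hence, by \eqref{E:average} and \eqref{E:block_derivative},
\[
\int_s^\infty|\psi_b'(t)|^2\,dt\le C\|D_s^*b\|^2\le C\sum_ia_i^2e^{-a_i(1+s)}\|b_i\|^2 .
\]
Multiply by $1+s$ and integrate over $s>-1$. As $\int_0^\infty a^2ve^{-av}\,dv=1$ for every $a>0$, Tonelli's theorem yields
\[
\frac12\int_{-1}^\infty(1+t)^2|\psi_b'(t)|^2\,dt\le C\sum_i\|b_i\|^2=C\|b\|^2 .\qedhere
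\]
\end{proof}

\subsection{Completeness of Sampled Orbits}
We use Blaschke's condition in the following form. If a bounded analytic function on $\{\Re w>0\}$ is not identically zero, then its positive zeros $\lambda$ satisfy $\sum\lambda/(1+\lambda)^2<\infty$. This is \cite[Theorem 15.23]{Rudin}, transferred from the disk by the map $w\mapsto(w-1)/(w+1)$.

\begin{lemma}\label{L:complete}
If $\Lambda$ has natural density $L\in(0,\infty)$, then $\{J^{\lambda_k}g\}_{k\in\N_0}$ is complete.
\end{lemma}

\begin{proof}
We have $(k+1)/\lambda_k=N_\Lambda(\lambda_k)/\lambda_k\to L$, so $\sum_k\lambda_k/(1+\lambda_k)^2=\infty$. By \eqref{E:block}, the function $\psi_b(w)/(1+w)^{n_*}$ is bounded on $\{\Re w>0\}$. If $\psi_b$ vanishes on $\Lambda$, it therefore vanishes identically, and \eqref{E:frame} gives $b=0$.
\end{proof}

\section{Redundancy for Nonnegative Spectrum}\label{S:proof}

We now prove Theorem \ref{T:main}. Until Section \ref{s:zero}, every $z_i$ is assumed to be positive.

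\subsection{Besselness and Comparison with Integer Times}

\begin{proposition}\label{P:compare}
Suppose $\Lambda$ has natural density $L\in[0,\infty)$. Then $Q_\Lambda(b)\le C\|b\|^2$ for all $b\in\ell^2$. If the unit vectors $u_m$ tend weakly to zero, then
\begin{equation}\label{E:compare}
Q_\Lambda(u_m)-L\,Q_{\N_0}(u_m)\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $h=|\psi_b|^2$ on $[0,\infty)$, so that $|h'|\le2|\psi_b||\psi_b'|$. By \eqref{E:energy} and the Cauchy--Schwarz inequality, both $h$ and $(1+t)h'$ have $L^1$ norm at most $C\|b\|^2$. In particular, $h(t)\to0$ as $t\to\infty$, and $h(\lambda_k)=-\int_{\lambda_k}^\infty h'(t)\,dt$. Since $N_\Lambda(t)\le C(1+t)$, Fubini's theorem allows us to sum over $k$:
\[
Q_\Lambda(b)=-\int_0^\infty N_\Lambda(t)h'(t)\,dt\le C\|b\|^2 .
\]

The same identity holds with $\N_0$ in place of $\Lambda$. Write
\[
N_\Lambda(t)-LN_{\N_0}(t)=(1+t)\varepsilon(t),
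\]
where $\varepsilon$ is bounded and tends to zero at infinity. Subtracting and using \eqref{E:energy} again, we find
\[
|Q_\Lambda(u_m)-L\,Q_{\N_0}(u_m)|\le2\|\varepsilon\psi_{u_m}\|_2\,\|(1+t)\psi_{u_m}'\|_2\le C\|\varepsilon\psi_{u_m}\|_2 .
\]
On any interval $[0,R]$, the functions $\psi_{u_m}(t)=\ang{J^tg,u_m}$ are uniformly bounded and tend to zero pointwise. Dominated convergence and the bound $\|\psi_{u_m}\|_2\le C$ give
\[
\limsup_{m\to\infty}\|\varepsilon\psi_{u_m}\|_2\le C\sup_{t\ge R}|\varepsilon(t)| .
\]
Letting $R\to\infty$ proves \eqref{E:compare}.
\end{proof}

\subsection{Necessity and Sufficiency}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
If $L=0$, then $Q_\Lambda(\delta_{i,0})\to0$ by \eqref{E:compare}, so there is no lower frame bound. If $L=\infty$, then \eqref{E:eigen} and Lemma \ref{L:structure} give
\[
Q_\Lambda(\delta_{i,0})=|\gamma_i|^2\sum_ke^{-2a_i\lambda_k}\ge Ae^{-2}(1-e^{-2a_i})N_\Lambda(1/a_i)\longrightarrow\infty,
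\]
so there is no upper frame bound.

Let $0<L<\infty$. The upper bound is part of Proposition \ref{P:compare}. If the lower bound fails, there are unit vectors $u_m$ with $Q_\Lambda(u_m)\to0$. Then $\ang{J^{\lambda_k}g,u_m}\to0$ for each $k$, so $u_m\to0$ weakly by Lemma \ref{L:complete}. Now \eqref{E:compare} gives $L\,Q_{\N_0}(u_m)\to0$, which contradicts $Q_{\N_0}(u_m)\ge A$.
\end{proof}

\subsection{The Zero Eigenvalue}\label{s:zero}

\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
A vector in $\ker J^*$ that is orthogonal to $g$ is orthogonal to every $J^kg$. Thus $\dim\ker J^*\le1$, and so $z_i>0$ for $i\ge1$. Projecting $\{J^kg\}_{k\in\N_0}$ onto $W=V_0^\perp$ therefore gives a BDC frame for $W$ to which part (i) applies. Projecting it onto $V_0$ shows that $g_0,J_0g_0,\dots,J_0^{n_0-1}g_0$ span $V_0$.

Suppose $\{J^{\lambda_k}g\}_{k\in\N_0}$ is a frame. Its projection onto $W$ is a frame for $W$, so $0<L<\infty$. Its projection onto $V_0$ spans $V_0$, so at least $n_0$ of the $\lambda_k$ lie in $[0,n_0-1]$. Only integer exponents are allowed in this interval, whence $\lambda_j=j$ for $0\le j\le n_0-1$.

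Conversely, assume these conditions. The sequence $\{\lambda_k\}_{k\ge n_0}$ has density $L$, and the corresponding vectors $J^{\lambda_k}g$ lie in $W$. By part (i), they form a frame for $W$. The first $n_0$ vectors span $\ell^2$ modulo $W$. The synthesis operator $c\mapsto\sum_kc_kJ^{\lambda_k}g$ is therefore bounded and onto, which is equivalent to the frame property.
\end{proof}

\section{Generators without Block Structure}\label{S:beyond}

Proposition \ref{P:energy} used the orthogonality of the blocks. We close by showing that an operator norm bound can take its place, at the cost of one more integration by parts. The result is a nonnormal counterpart of the completeness criterion in \cite[Section 6]{Wu1}. The estimate behind it is akin to the square function estimates for analytic semigroups, whose relation to observability is studied in \cite{HO}.

\begin{proposition}\label{P:analytic}
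Let $G$ be a bounded operator on $\ell^2$, put $T^t=e^{tG}$, and assume that $\sup_{t>0}t\|GT^t\|<\infty$. Suppose that $\{T^kg\}_{k\in\N_0}$ is a frame and that $\Lambda$ has natural density $L\in(0,\infty)$. Then $\{T^{\lambda_k}g\}_{k\in\N_0}$ is a frame if and only if it is complete.
\end{proposition}

\begin{proof}
Let $\psi_b(t)=\ang{T^tg,b}$. It is enough to establish \eqref{E:energy}. Proposition \ref{P:compare} and the sufficiency argument for Theorem \ref{T:main}(i) then apply word for word, with completeness as a hypothesis.

The operators $T^s$ and $T^{-s}$ are uniformly bounded for $0\le s\le1$. The identity in \eqref{E:average} and the two frame bounds thus give $\|\psi_b\|_2\asymp\|b\|$. Replacing $b$ by $(G^jT^s)^*b$, we obtain
\begin{equation}\label{E:tails}
\int_s^\infty|\psi_b^{(j)}(t)|^2\,dt\asymp\|(G^jT^s)^*b\|^2,\qquad s\ge0,\quad j=0,1,2,
\end{equation}
with constants independent of $s$ and $b$. In particular $\|\psi_b'\|_2\le C\|b\|$, and it remains to show that $\|t\psi_b'\|_2\le C\|b\|$.

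Since $G^2T^{2s}=(GT^s)^2$, the hypothesis and \eqref{E:tails} yield
\[
s^2\int_{2s}^\infty|\psi_b''(t)|^2\,dt\le C\int_s^\infty|\psi_b'(t)|^2\,dt .
\]
Multiplying by $s$ and integrating over $s>0$ gives $\|t^2\psi_b''\|_2\le C\|t\psi_b'\|_2$. Suppose first that $b=G^*y$. Then $\psi_b(t)=\ang{GT^tg,y}=O(t^{-1})$ and $\psi_b'(t)=\ang{(GT^{t/2})^2g,y}=O(t^{-2})$. Hence $\|t\psi_b'\|_2$ is finite, and we may integrate by parts without boundary terms:
\[
\|t\psi_b'\|_2^2=-\int_0^\infty\big(t^2\psi_b''+2t\psi_b'\big)\overline{\psi_b}\,dt\le C\|t\psi_b'\|_2\,\|\psi_b\|_2 .
\]
This proves the estimate on the range of $G^*$. That range is dense, for if $Gv=0$, then $\|v\|^2=\ang{v,(T^s)^*v}\to0$ as $s\to\infty$ by \eqref{E:tails} with $j=0$. Fatou's lemma extends the estimate to every $b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACKM26}
A.~Aldroubi, C.~Cabrelli, I.~Krishtal, and U.~Molter, \emph{Dynamical sampling: a survey}, La Matematica 5 (2026), Paper No.~37.

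\bibitem{ACMT17}
A.~Aldroubi, C.~Cabrelli, U.~Molter, and S.~Tang, \emph{Dynamical sampling}, Appl. Comput. Harmon. Anal. 42 (2017), 378--401.

\bibitem{CHPS24}
O.~Christensen, M.~Hasannasab, F.~M.~Philipp, and D.~Stoeva, \emph{The mystery of Carleson frames}, Appl. Comput. Harmon. Anal. 72 (2024), Paper No.~101659.

\bibitem{CHS26}
O.~Christensen, M.~Hasannasab, and D.~Stoeva, \emph{A short proof of a conjecture/theorem about redundancy of Carleson frames}, arXiv:2612.13990.

\bibitem{GP26}
E.~A.~Gallardo-Guti\'errez and J.~R.~Partington, \emph{Frame constructions associated with operator orbits}, arXiv:2605.29671.

\bibitem{HO}
B.~H.~Haak and E.~M.~Ouhabaz, \emph{Exact observability, square functions and spectral theory}, arXiv:1102.3268.

\bibitem{KM}
I.~Krishtal and B.~Miller, \emph{Block diagonal Carleson frames}, arXiv:2607.18491.

\bibitem{KM25}
I.~Krishtal and B.~Miller, \emph{Demystifying Carleson frames}, Appl. Comput. Harmon. Anal. 80 (2026), Paper No.~101811.

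\bibitem{Oussa}
V.~Oussa, \emph{What time reveals. Open problems in dynamical sampling posed by Akram Aldroubi}, arXiv:2612.42389.

\bibitem{Rudin}
W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{Wu1}
J.~Wu, \emph{Density and spectral criteria for universal nonuniform sampling of positive operator orbits}, arXiv:2609.06525.

\bibitem{Wu2}
J.~Wu, \emph{Universal weighted sampling of positive and normal operator orbits}, arXiv:2610.11888.

\end{thebibliography}

\end{document}
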